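# Non-stable $K_1$-functors in mixed characteristic and in isotropic rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stavrova proved that the non-stable $K_1$-functor of a reductive group of isotropic rank $\ge2$ is $\mathbb A^1$-invariant on regular rings containing a field, and that on semilocal domains of this kind it injects into its value on the fraction field. We prove both statements for ind-smooth algebras over Prüfer domains, in particular for all unramified regular rings. We prove injectivity already in isotropic rank one, where it was open even for discrete valuation rings containing a field.

## 1. Results

Let $G$ be a reductive group scheme over a commutative ring $A$. A parabolic subgroup $P$ is *strictly proper* if its image in every simple factor of every geometric fibre of $G^{\rm ad}$ is proper. We call $G$ *isotropic* if it has such a $P$. It has *isotropic rank $\ge n$* if every non-trivial normal semisimple subgroup contains $\mathbb G_m^n$. Groups of isotropic rank $\ge1$ are isotropic.

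For an $A$-algebra $R$, let $E(R)\subset G(R)$ be generated by the $R$-points of the unipotent radicals of $P$ and of an opposite parabolic subgroup. Put $K_1^G(R)=G(R)/E(R)$. This is a group independent of $P$ if $R$ is semilocal or the isotropic rank is $\ge 2$ [St14, Thm. 2.1].

### Previously known results

Write $K$ for the fraction field of a domain $A$.

* For $A$ regular containing a field and $G$ of isotropic rank $\ge2$, Stavrova [St22] proved that $K_1^G(A)=K_1^G(A[x])$, and that $K_1^G(A)\to K_1^G(K)$ is injective if $A$ is a semilocal domain.
* In mixed characteristic, she proved $\mathbb A^1$-invariance for *split* groups of rank $\geq 2$, when $A$ is Dedekind or is geometrically regular over a Dedekind ring with perfect residue fields [St20].
* For $G$ simply connected and isotropic, Gille and Stavrova [GS1] proved $K_1^G(A)\cong K_1^G(K)$ for henselian discrete valuation rings. For regular semilocal domains containing a field, they proved it in isotropic rank $\ge2$. In rank one they proved it for the a priori smaller quotient $G(A)/\mathcal R$ by $R$-equivalence.
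* In [GS2] they ask whether $K_1^G(A)\to K_1^G(K)$ is injective for isotropic $G$ over regular local rings that contain a field or are geometrically regular over a Dedekind ring. They prove this when $G$ is defined over a field and $A$ is a local ring of a smooth curve over that field. They note that it is open even for equicharacteristic discrete valuation rings.

### New results

An algebra is *ind-smooth* if it is a filtered colimit of smooth algebras. Prüfer domains include fields, Dedekind domains and all valuation rings. By Popescu's theorem, a Noetherian ring flat and geometrically regular over a Dedekind domain is ind-smooth over it. So the following theorems cover all unramified regular local rings.

**Theorem A.** *Let $A$ be a semilocal domain, ind-smooth over a Prüfer domain $O$. For every isotropic reductive $A$-group $G$, the map $K_1^G(A)\to K_1^G(K)$ is injective.*

**Theorem B.** *Let $A$ be a ring each of whose local rings is ind-smooth over a Prüfer domain. For every reductive $A$-group $G$ of isotropic rank $\ge2$ and every $n$,*
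$$K_1^G(A)\xrightarrow{\ \sim\ }K_1^G(A[x_1,\dots,x_n]).$$

**Theorem C.** *If in Theorem A the ring $O$ is a Dedekind domain or a field, and $G$ is semisimple simply connected, then $K_1^G(A)\to K_1^G(K)$ is an isomorphism.*

These rest on a relative statement over an arbitrary base.

**Theorem D.** *Let $O$ be any ring, $A$ a semilocal localization of a smooth $O$-algebra, and $G$ an isotropic reductive $A$-group. Let $f\in A$ be non-zero in $A_{\mathfrak m}/(\mathfrak m\cap O)A_{\mathfrak m}$ for every maximal ideal $\mathfrak m$. Then $G(A)\cap E(A_f)=E(A)$. If $G$ has isotropic rank $\ge2$, then also $G(A[x])\cap E(A_f[x])=E(A[x])$.*

The group $G$ need not be defined over $O$, and the residue fields are arbitrary. Theorem A answers the question of [GS2] stated above. Theorem B is false in rank one, by Cohn's example $\mathrm{SL}_2(k[x,y])\ne E_2(k[x,y])$. We do not treat ramified regular rings that are not ind-smooth over a Prüfer domain.

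### Method

Section 3 proves a Horrocks-type theorem valid in rank one. It adapts the triple decomposition of $E(A[t,t^{-1}])$ used by Suslin, Abe and Stavrova [Su, Ab, St14].

Section 4 treats the main geometric difficulty in mixed characteristic: the bad divisor on a relative curve is only quasi-finite over the base. We embed its closure in the affine line twice, so that the poles along the boundary cancel. This is inspired by the argument of Gillet and Levine [GL] in stable $K$-theory. For torsors, the same difficulty is overcome by other means in [CF, Li]. Equating group schemes, and handling finite fields by étale covers, are ideas from Panin's work; see [Pa].

Section 5 treats semilocal Prüfer domains by deforming a product of elementary generators along a curve.

## 2. Preliminaries

We have $E(R)\subset G^{\rm der}(R)$, and $G^{\rm der}$ is closed in $G$. So for $R\subset R'$ the equality $G(R)\cap E(R')=E(R)$ depends only on $G^{\rm der}$. In §§2–5 we therefore assume that $G$ is semisimple and isotropic. Unless stated otherwise, $A$ is semilocal with connected spectrum and Jacobson radical $J$. We put
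$$A\{t\}=(1+tA[t])^{-1}A[t].$$
This ring is semilocal, with maximal ideals $(\mathfrak m,t)$.

Fix a closed embedding of $G$ in a special linear group [Th, Cor. 3.2], so that $G$ is closed in a space of matrices. Fix a cocharacter $\lambda$ defining opposite strictly proper parabolic subgroups $P^\pm=L\ltimes U^\pm$, for instance the sum of the coroots of $U^+$.

Let $\mathfrak g_j$ be the weight spaces of $\lambda$ on $\operatorname{Lie}G$. They are free modules. There are isomorphisms of schemes
$$\prod_{\pm j>0}\mathfrak g_j\to U^\pm,\quad (v_j)\mapsto\prod x_j(v_j),\qquad\text{with}\quad \lambda(z)x_j(v)\lambda(z)^{-1}=x_j(z^jv)$$
[PS, Thm. 2, Lemma 6]. They give homogeneous coordinates on $U^\pm$.

A *word* $w$ over $R$ is a finite sequence of elements of $U^+(R)$ or $U^-(R)$. Its *type* is the sequence of signs, and $[w]\in E(R)$ is its product. Congruences between words of the same type refer to coordinates.

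We use the following published results.

**(F1)** [SGA3, XXVI, 5.1, 5.2]. Let $Q^\pm$ be opposite parabolic subgroups of a reductive group $H$ over a semilocal ring $R$, with unipotent radicals $N^\pm$. Then $N^+(R)N^-(R)$ maps onto $(H/Q^+)(R)$, and $H(R)=Q^+(R)N^-(R)N^+(R)$.

**(F2)** [St14, Thm. 2.1(i)]. For $A$ semilocal and any $A$-algebra $R$, the group $E(R)$ does not depend on the strictly proper parabolic $A$-subgroup.

**(F3)** (Margaux–Soulé; [St14, Thm. 3.1]). For an isotropic reductive group over a field $k$, every $g\in G(k[t])$ with $g(0)=1$ lies in $E(k[t])$.

**(F4)** Let $G$ be reductive of isotropic rank $\ge2$ over any ring $R$, and let $g\in G(R[t])$.

* (a) If $g(0)=1$ and $g\in E(R_{\mathfrak m}[t])$ for all maximal $\mathfrak m$, then $g\in E(R[t])$ [PS, Lemma 17].
* (b) If $g\in E(R[t,t^{-1}])\,G(R[t^{-1}])$, then $g\in G(R)E(R[t])$ [St14, Thm. 1.1].
* (c) If $g\in E(R[t]_H)$ with $H$ monic, then $g\in E(R[t])$ [St22, Lemma 2.5].

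**(F5)** [St14, Lemma 2.4 and the proof of Lemma 2.5]. Let $G$ have isotropic rank $\geq2$ over $A$, and let $f$ be a non-zero-divisor in an $A$-algebra $R$. If $y\in E(R_f[Z])$ and $y(0)=1$, then $y(f^NZ)\in E(R[Z])$ for large $N$.

**Lemma 2.1.** *Let $f$ be a non-zero-divisor in the Jacobson radical of an $A$-algebra $R$. For every $m$ there is $N$ with the following property. If $w,w'$ are words over $R_f$ of the same type, of length $\le m$, with coordinates in $f^{-m}R$, and $w\equiv w'\bmod f^NR$, then $[w']\in[w]E(R)$.*

*Proof.* For $k\ge1$ put $E_k=E(R)\cap\ker(G(R)\to G(R/f^k))$. This is a normal subgroup of $E(R)$. Since $f$ is in the radical, an element of $E_k$ lies in the open cell $U^-LU^+$. Its three components are $\equiv1\bmod f^k$, and its $L$-component lies in $E(R)$. So if $d$ is the largest weight of $\lambda$ on $\operatorname{Lie}G$, conjugation by $\lambda(f)^{\pm1}$ maps $E_k$ into $E_{k-d}$ for $k>d$.

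Each letter $u_i$ of $w$ has the form $\lambda(f)^{\mp m}e\lambda(f)^{\pm m}$ with $e\in U^\pm(R)$. Hence conjugation by $u_i^{-1}$ maps $E_k$ into $E_{k-2md}$ for $k>2md$. The group laws of $U^\pm$ are polynomial, so the letters of $w'$ are $u_ih_i$ with $h_i\in E_{N-c}$, where $c$ depends only on $m$. For large $N$ we can move all the $h_i$ to the right. ∎

A ring map $R_0\to R$ is an *analytic isomorphism along* $f\in R_0$ if $f$ is a non-zero-divisor in both rings and $R_0/f\cong R/f$. Then $R_0/f^n\cong R/f^n$ for all $n\geq 1$. Consequently, for all $n\in\mathbb Z$:

* $R_f=(R_0)_f+f^nR$;
* an element of $(R_0)_f$ with image in $f^nR$ lies in $f^nR_0$.

In particular, an element of $G((R_0)_f)$ with image in $G(R)$ lies in $G(R_0)$.

**Lemma 2.2.** *Let $R_0\to R$ be an analytic isomorphism of $A$-algebras along $f$. Suppose that $f\in\operatorname{rad}R$, or that $G$ has isotropic rank $\ge2$. Then $E(R_f)=E((R_0)_f)\,E(R)$.*

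*Proof.* A word $w$ over $R_f$ is congruent modulo any $f^NR$ to a word over $(R_0)_f$. In the first case, apply Lemma 2.1. In the second, apply (F5) over $R[Y]$ to $[w]^{-1}[w+ZY]$. Here $Y$ is a tuple of variables, one for each coordinate of $w$. ∎

## 3. The projective line

Put $\Lambda=A[t,t^{-1}]$. A function $\varphi\in A[G]$ has *weight* $j$ if $\varphi(\lambda(z)g\lambda(z)^{-1})=z^j\varphi(g)$. Choose finitely many homogeneous generators of $A[G]$. The subgroup $P^\pm$ is cut out by the generators of weights $j$ with $\pm j<0$. The projection $P^\pm\to L$ preserves the values of the generators of weight $0$ and kills the others.

Fix $n\ge1$ divisible by all non-zero weights of these generators and of $\operatorname{Lie}G$. For $r\in\frac1n\mathbb Z$, let $\sigma_r$ be conjugation by $\lambda(t^r)$ on $G(A[t^{1/n},t^{-1/n}])$.

Let $Z_r$ be the centralizer of $\lambda(\mu_b)$, where $b$ is the denominator of $r$. It is cut out by the generators of weights $j$ with $rj\notin\mathbb Z$. It is smooth, and its identity component $M_r$ is reductive. The groups
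$$P_r^\pm=P^\pm\cap Z_r=L\ltimes U_r^\pm$$
are opposite parabolic subgroups of $M_r$. For these facts see [CGP, 2.1.8, A.8.10, A.8.12] and [Co, 3.1.3]. Define
$$\mathcal P_r^+=\{g\in G(\Lambda):\sigma_r(g)\in G(A[t^{1/n}])\},\qquad \mathcal P_r^-=\{g\in G(\Lambda):\sigma_r(g)\in G(A[t^{-1/n}])\}.$$
Taking the constant term of $\sigma_r(g)$ gives homomorphisms $c_r^\pm:\mathcal P_r^\pm\to Z_r(A)$. They have the common section $\iota_r=\sigma_{-r}|_{Z_r(A)}$.

By homogeneity of the group law and descending induction on $|j|$, the elements $x_j(t^iv)$ with $v\in\mathfrak g_j$ and $i\in\mathbb Z$ generate the groups $U^\pm(\Lambda)$. Since $x_j(t^iv)=\iota_{-i/j}(x_j(v))$, we get:
$$E(\Lambda)\text{ is generated by the groups }\iota_r(U_r^\pm(A)),\quad r\in\tfrac1n\mathbb Z.\tag{1}$$

**Lemma 3.1.** *Let $\epsilon,\delta$ be signs and $r'=r+\delta/n$. Suppose $g\in\mathcal P_r^\epsilon$ and $c_r^\epsilon(g)\in P_r^{\epsilon\delta}(A)$. Then $g\in\mathcal P_{r'}^\epsilon$ and $c_{r'}^\epsilon(g)\in P_{r'}^{-\epsilon\delta}(A)$. The two constant terms have the same $L$-component.*

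*Proof.* Let $\varphi$ be a generator of weight $j\ne0$, and let $t^e$ occur in $\varphi(\sigma_r g)=t^{rj}\varphi(g)$. Since $j\mid n$, the number $\epsilon e$ is a non-negative integer multiple of $|j|/n$. Passing from $r$ to $r'$ adds $\epsilon\delta j/n$ to it.

If $\epsilon\delta j<0$, then $e\neq0$ by hypothesis, so the result is $\ge0$. If $\epsilon\delta j>0$, the result is positive. The values of generators of weight $0$ do not change. ∎

**Proposition 3.2.** *If $y\in E(\Lambda)$ and $y\equiv1\bmod J$, then $y=ab$ with $a\in G(A[t])$, $b\in G(A[t^{-1}])$ and $a(0),b(\infty)\in E(A)$.*

*Proof.* Put $N_r=M_r(A)\cap E(A)$. By (F1), for either sign $\delta$,
$$N_r=(L(A)\cap E(A))\,U_r^\delta(A)\,U_r^{-\delta}(A)\,U_r^\delta(A).\tag{2}$$
So $\iota_r(N_r)$ lies in both groups $\mathcal E_r^\pm=E(\Lambda)\cap(c_r^\pm)^{-1}(N_r)$. Let $G_J=\ker(G(\Lambda)\to G(\Lambda/J\Lambda))$, and put
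$$\Pi_r=\mathcal E_r^+\mathcal E_r^-\mathcal E_r^+,\qquad \Pi_r^0=(\mathcal E_r^+\cap G_J)(\mathcal E_r^-\cap G_J).$$

We claim that these sets do not depend on $r$. Let $abc\in\Pi_r$, where the three factors have constant terms $\alpha,\beta,\gamma$. By (2) we can write $\alpha\beta\gamma=\alpha'\beta'\gamma'$ with $\alpha'\in N_r\cap P_r^\delta(A)$, $\beta'\in U_r^{-\delta}(A)$ and $\gamma'\in U_r^\delta(A)$. Set
$$a'=a\,\iota_r(\alpha^{-1}\alpha'),\qquad b'=\iota_r(\alpha'^{-1}\alpha)\,b\,\iota_r(\gamma\gamma'^{-1}),\qquad c'=\iota_r(\gamma'\gamma^{-1})\,c.$$
Then $a'b'c'=abc$, and the new constant terms are $\alpha',\beta',\gamma'$. Lemma 3.1 gives $abc\in\Pi_{r+\delta/n}$.

For $\Pi_r^0$ we have $c=\gamma=1$ and $\alpha\beta\equiv1\bmod J$. So $\alpha\beta$ lies in the open cell, and we may take $\gamma'=1$ and $\alpha',\beta'\equiv1\bmod J$. This proves the claim. Write $\Pi$ and $\Pi^0$ for the two sets.

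For every $r$, the set $\Pi$ is stable under left multiplication by $\iota_r(N_r)$, and $\Pi^0$ is stable under conjugation by $\iota_r(N_r)$. By (1), $\Pi=E(\Lambda)$, and $\Pi^0$ is stable under conjugation by $E(\Lambda)$.

Now write $y=abc$ with $a,c\in\mathcal E_0^+$ and $b\in\mathcal E_0^-$. Modulo $J$, the element $b\equiv a^{-1}c^{-1}$ is polynomial in both $t$ and $t^{-1}$, hence constant. Replace $(a,b)$ by $(a\,b(\infty),\,b(\infty)^{-1}b)$. Then $b$ and $ac$ lie in $G_J$, so $y=(ac)(c^{-1}bc)\in\Pi^0=\Pi_0^0$. ∎

**Theorem 3.3.** *If $H\in A[t]$ is monic and $g\in G(A[t])\cap E(A[t]_H)$, then $g(0)\in E(A)$.*

*Proof.* We have $A[t]_H\subset A\{t^{-1}\}[t]$. Apply Lemma 2.2 to $A[t^{-1}]\to A\{t^{-1}\}$ along $t^{-1}$. It gives $g=ye$ with $y\in E(\Lambda)$ and $e\in E(A\{t^{-1}\})$. Then $e=y^{-1}g$ lies in $G(A[t^{-1}])$, and $e(\infty)\in E(A)$.

It therefore suffices to prove the following. If $y=g_+g_-\in E(\Lambda)$ with $g_+\in G(A[t])$ and $g_-\in G(A[t^{-1}])$, then $g_+(0)g_-(\infty)\in E(A)$.

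We may multiply $g_+$ on the left by $E(A[t])$, and $g_-$ on the right by $E(A[t^{-1}])$. Elementary elements lift from $A/J$, which is a product of fields. By (F3) we may thus assume that $g_\pm$ are constant modulo $J$. Then $y\equiv y(1)\bmod J$ and $y(1)\in E(A)$, so we may assume $y\equiv 1\bmod J$.

Write $y=ab$ as in Proposition 3.2. The element $a^{-1}g_+=bg_-^{-1}$ is constant. Hence $g_+(0)g_-(\infty)=a(0)b(\infty)\in E(A)$. ∎

**Proposition 3.4.** *Let $G$ have isotropic rank $\ge2$ over a valuation ring $V$. If $g\in G(V[t])$ and $g(0)=1$, then $g\in E(V[t])$.*

*Proof.* Let $K=\operatorname{Frac}V$, and form the groups $\mathcal P_r^-$ over $K$. Put
$$Q_r=(c_r^-)^{-1}(M_r(K)),\qquad X_r=E(V[t,t^{-1}])\,Q_r.$$
Let $q\in Q_r$, and let $\delta$ be a sign. The scheme $M_r/P_r^{-\delta}$ is proper over $V$. So by (F1), $c_r^-(q)\in eP_r^{-\delta}(K)$ for some $e\in U_r^{-\delta}(V)U_r^\delta(V)$. By Lemma 3.1, $\iota_r(e)^{-1}q\in Q_{r+\delta/n}$.

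Thus $X_r$ is independent of $r$. It is therefore stable under right multiplication by all the groups $\iota_r(U_r^\pm(K))$, and by (1) it contains $E(K[t,t^{-1}])$. By (F3) it contains $g$. So $g=yq$ with $y\in E(V[t,t^{-1}])$ and
$$q\in G(K[t^{-1}])\cap G(V[t,t^{-1}])=G(V[t^{-1}]).$$
Now use (F4b) and $g(0)=1$. ∎

## 4. Relative curves and the proof of Theorem D

A map of semilocal rings $R_0\to R$ is a *neighbourhood* if $R$ is a localization of an étale $R_0$-algebra, and the map induces a bijection on maximal ideals and isomorphisms on their residue fields. Such a map is faithfully flat.

A *curve* over $A$ is a semilocal localization $R$ of a smooth $A$-algebra of relative dimension one, whose maximal ideals lie over maximal ideals of $A$. An element of $R$ is *primitive* if it is non-zero in $R_{\mathfrak n}/JR_{\mathfrak n}$ for every maximal ideal $\mathfrak n$. Primitive elements are non-zero-divisors by [EGA, 11.3.7], and so are the elements $f$ of Theorem D.

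**Lemma 4.1.** *Let $R_0\to R$ be a neighbourhood, and let $f\in R$ be a non-zero-divisor such that $R_0\to R/f$ is onto. Then the kernel is generated by an element $f_0$ with $f_0R=fR$. So $R_0\to R$ is an analytic isomorphism along $f_0$.*

*Proof.* Let $I$ be the kernel. The map $R/IR\to R/f=R_0/I$ is a retraction of an essentially étale algebra, so its kernel is generated by an idempotent.

A maximal ideal of $R$ containing $IR$ has the same contraction as some maximal ideal containing $f$. So it contains $f$. The idempotent therefore lies in the radical and is zero. Hence $I\otimes R=IR=fR$. By faithful flatness $I$ is invertible, hence free. ∎

**Lemma 4.2.** *Let $R$ be a curve over $A$, and let $\tau,f\in\operatorname{rad}R$ with $f$ primitive. Suppose that $A\to R/\tau$ is a neighbourhood and $A\to R/(\tau,f)$ is onto. Then for some $u\in R^\times$, the assignment $t\mapsto u\tau$ defines a neighbourhood $A\{t\}\to R$ which is an analytic isomorphism along a primitive $f_0$ with $f_0R=fR$.*

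*Proof.* For any unit $u$, the differential of $u\tau$ generates $\Omega_{R/A}$, because $\Omega_{(R/\tau)/A}=0$. So $t\mapsto u\tau$ defines a neighbourhood. By Lemma 4.1 it suffices to make $A\{t\}\to R/f$ onto.

The closed fibres of $R/f$ are finite. By Zariski's main theorem, $R/f$ is the semilocalization of a finite $A$-algebra $B$ at a set $\mathcal S$ of maximal ideals. Let $I=\ker(B\to R/(\tau,f))$. Then $B/I=R/(\tau,f)$, so the maximal ideals containing $I$ are exactly those of $\mathcal S$. Also $I\cdot(R/f)=\tau\cdot(R/f)$.

Thus $I$ is locally principal. Since $B$ is semilocal, $I=yB$ for some $y$. In the semilocal ring $R/f$, the elements $y$ and $\tau$ differ by a unit, which we lift to $u\in R^\times$.

Let $t$ act on $B$ as $y$. The ring $B'=B\otimes_{A[t]}A\{t\}$ is finite over $A\{t\}$, and $B'/t=B/I$ is a quotient of $A$. By Nakayama's lemma, $A\{t\}\to B'$ is onto. Finally, $B'$ is a localization of $B$ whose maximal ideals are those of $\mathcal S$. So $B'=R/f$. ∎

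The next lemma provides the two embeddings mentioned in §1.

**Lemma 4.3.** *Let $h\in1+tA[t]$. Let $f\in A[t]$ be non-zero modulo every maximal ideal of $A$, with $f(0)\in J$. There exist*

* *a curve $S$ over $A$ with an $A$-map $s:S\to A$,*
* *non-zero-divisors $d\mid\phi$ in $S$ with $\phi\in\operatorname{rad}S$ and $s(d)\in A^\times$,*
* *an $A$-map $\rho:A[t]_h\to S_d$ with $s\rho(t)=0$ and $\rho(f)S_d=\phi S_d$,*

*with the following property. For every $N\ge1$ there are essentially étale $A$-maps $\theta_1,\theta_2:A[t]\to S$ and monic polynomials $D,H_1,H_2$ such that:*

1. *$\theta_i$ is an analytic isomorphism along $H_i$, $D$ divides $H_i$, $\theta_i(H_i)S=\phi S$, and $\theta_i(D)S=dS$;*
2. *$\theta_1\equiv\theta_2\bmod d^N$;*
3. *$s\theta_1(t)=0$, and $H_1(1)$ and $H_2(0)$ are units.*

*Proof. The curve.* Homogenize $h$ and $f$ to forms $h^*$ and $f^*$, taking the degree large enough that $h^*$ vanishes at $\infty$. These forms are non-zero on all fibres. So $\Delta=V(h^*)\subset\Sigma=V(h^*f^*)$ are effective Cartier divisors in $\mathbb P^1_A$, finite and free over $A$, and $\mathbb P^1_A\setminus\Delta=\operatorname{Spec}A[t]_h$.

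Let $S_0$ be the semilocal ring of $\mathbb P^1_A$ at the closed points of $\Sigma$. Let $d,\phi\in S_0$ be equations of $\Delta,\Sigma$. The zero section misses $\Delta$, and its closed points lie on $\Sigma$. So it gives $s:S_0\to A$ with $s(d)$ a unit.

Fix a large integer $e$. By the Chinese remainder theorem there is a monic $q\in S_0[z]$ of degree $e$ with $s(q(0))=0$, whose reduction at each closed point over $k=A/\mathfrak m$ is as follows.

* If $k$ is infinite, it has $e$ distinct roots in $k$, including $0$.
* If $k$ is finite and the point is off the zero section, it is irreducible.
* If $k$ is finite and the point is on the zero section, it is $z$ times an irreducible polynomial.

Put $S=S_0[z]/(q)$, which is finite étale over $S_0$. Extend $s$ by $z\mapsto0$, and let $\rho$ be the natural map. Call the maximal ideals $s^{-1}(\mathfrak m)$ *marked*.

*The two coordinates.* For the maximal ideals $\mathfrak n$ of $S$ over a given $\mathfrak m$, choose $k$-isomorphisms
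$$k[t]/(p_{\mathfrak n}^2)\cong S/(\mathfrak mS+\mathfrak n^2).$$
We require the $p_{\mathfrak n}$ to be distinct monic irreducible polynomials, different from $t-1$, with $p_{\mathfrak n}=t$ at the marked point.

This is possible for infinite $k$: each right-hand side is the first-order neighbourhood of a closed point of $\mathbb P^1_k$, and translations give infinitely many choices of $p_{\mathfrak n}$. For finite $k$, the right-hand side is $k(\mathfrak n)[\varepsilon]/(\varepsilon^2)$, so any irreducible polynomial of degree $[k(\mathfrak n):k]$ will do. In that case the unmarked points have degree $\ge e-1$, and their number is bounded independently of $e$. So there are enough polynomials when $e$ is large.

Choose $t_1\in S$ lifting all the classes of $t$. Subtracting $s(t_1)\in J$, we may assume $s(t_1)=0$. Since $d$ is a unit at the marked points, there is $b\in d^NS$ with $b\equiv1\bmod\mathfrak n^2$ for marked $\mathfrak n$ and $b\equiv0\bmod\mathfrak n^2$ for the others. Put $t_2=t_1+b$ and $\theta_i(t)=t_i$. Then $t_1-1$ and $t_2$ are units.

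By the fibrewise criterion, $\theta_i$ is étale at the closed points of $S$. It sends them to distinct points with the same residue fields. So $S$ is a neighbourhood of a semilocalization of $A[t]$. Moreover $A[t]\to S/\phi$ is onto modulo $J$, hence onto by Nakayama's lemma.

Since $S/\phi$ is finite and free over $A$, the kernel is generated by the characteristic polynomial $H_i$ of $t_i$. Likewise, the kernel of $A[t]\to S/d$ is generated by a monic $D$, which is the same for $i=1,2$. Lemma 4.1 gives assertion 1. Assertions 2 and 3 hold by construction. ∎

In the rest of this section, $\mathbf x$ is a list of variables. **It is empty unless $G$ has isotropic rank $\geq2$.**

**Proposition 4.4.** *Let $f\in A\{t\}$ be primitive. If $g\in G(A\{t\}[\mathbf x])\cap E(A\{t\}_f[\mathbf x])$, then $g|_{t=0}\in E(A[\mathbf x])$.*

*Proof.* Multiplying $f$ by $t$ and by a unit, we may assume $f\in tA[t]$. For some $h\in1+tA[t]$ we have $g\in G(A[t]_h[\mathbf x])\cap E(A[t]_{hf}[\mathbf x])$. Apply Lemma 4.3. Then
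$$\rho(g)\in G(S_d[\mathbf x])\cap E(S_\phi[\mathbf x]).$$
Choose $m\geq 1$ such that the matrices $d^m\rho(g)^{\pm1}$ have entries in $S[\mathbf x]$. Take $N=2m$ in Lemma 4.3. By Lemma 2.2, for $i=1,2$,
$$\rho(g)=\theta_i(g_i)e_i,\qquad g_i\in E(A[\mathbf x][t]_{H_i}),\quad e_i\in E(S[\mathbf x]).\tag{3}$$

The matrices $\theta_i(D^mg_i^{\pm1})$ have entries in $S[\mathbf x]$. So $D^mg_i^{\pm1}$ have entries in $A[\mathbf x][t]$. Modulo $d^{2m}$ we have
$$\theta_1\big((D^mg_2^{-1})(D^mg_1)\big)\equiv\theta_2(D^mg_2^{-1})\,\theta_1(D^mg_1)=\theta_2(D)^m\theta_1(D)^m\,e_2e_1^{-1}\equiv0.$$
Hence $\theta_1(g_2^{-1}g_1)$ has entries in $S[\mathbf x]$, and so
$$g_2^{-1}g_1\in G(A[\mathbf x][t])\cap E(A[\mathbf x][t]_{H_1H_2}).$$

Its value at $t=0$ lies in $E(A[\mathbf x])$. This is Theorem 3.3 if $\mathbf x$ is empty, and (F4c) otherwise. Since $H_2(0)$ and its divisor $D(0)$ are units, both $g_i$ can be evaluated at $t=0$, and $g_2(0)$ is elementary. So $g_1(0)$ is elementary.

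The identity (3) holds over $S_d[\mathbf x]$. Applying $s$ gives $g|_{t=0}=g_1(0)s(e_1)\in E(A[\mathbf x])$. ∎

**Lemma 4.5.** *Let $O,A,f$ be as in Theorem D. There exist*

* *a curve $R$ over $A$, with an $A$-map $s:R\to A$ whose kernel is $\tau R\subset\operatorname{rad}R$,*
* *a second ring map $p:A\to R$ with $sp=\mathrm{id}$ and $p(f)$ primitive,*
* *an isomorphism $p^*(G,\lambda)\cong(G,\lambda)_R$ which is the identity modulo $\tau$.*

*Proof.* Write $A$ as a localization of a smooth $O$-algebra $A_1$ over which $G,\lambda,f$ are defined. Let $Y\to\operatorname{Spec}(A_1\otimes_OA)$ be the scheme of isomorphisms between the two pullbacks of $(G,\lambda)$.

The isomorphism scheme of the two semisimple groups is smooth and affine [SGA3, XXIV, 1.9]. The scheme $Y$ is its fixed locus under the $\mathbb G_m$-action given by the two cocharacters. So $Y$ is smooth and affine over $A_1\otimes_OA$ [CGP, A.8.10], and hence over $A$. The diagonal and the identity isomorphism give a section $s\in Y(A)$. Replacing $Y$ by $Y\times\mathbb A^1$ if necessary, assume that its relative dimension $l$ along $s$ is positive.

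Let $R_1$ be the semilocal ring of $Y$ at the closed points of $s$. The map $A_1\to R_1$ extends to $p:A\to R_1$. Choose generators $y_1,\dots,y_l$ of the ideal of $s$. They are étale coordinates.

For each $\mathfrak m$, the map $Y_{k(\mathfrak m)}\to\operatorname{Spec}(A_1\otimes_Ok(\mathfrak m\cap O))$ is flat. So $p(f)$ has a non-zero expansion in $k(\mathfrak m)[[y_1,\dots,y_l]]$. Take the lexicographically least monomial of this expansion, comparing exponents of $y_l$ first. Choose $M\geq 2$ larger than all its exponents, for all $\mathfrak m$.

After the substitution $y_i=y_1^{M^{i-1}}$, this monomial is the unique term of least degree, so the series stays non-zero. Put $R=R_1/(y_i-y_1^{M^{i-1}})_{2\le i\le l}$ and $\tau=y_1$. ∎

**Proof of Theorem D.** We may assume that $\operatorname{Spec}A$ is connected and $G$ is semisimple. Let $g\in G(A[\mathbf x])\cap E(A_f[\mathbf x])$. Apply Lemma 4.5 and put $F=\tau\,p(f)$. Transporting $p(g)$ by the isomorphism gives
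$$\tilde g\in G(R[\mathbf x])\cap E(R_F[\mathbf x]),\qquad s(\tilde g)=g.$$
By Lemmas 4.2 and 2.2, $\tilde g=g_0e$ with $g_0\in E(A\{t\}_{f_0}[\mathbf x])$ and $e\in E(R[\mathbf x])$. Then $g_0\in G(A\{t\}[\mathbf x])$. By Proposition 4.4, $g=g_0|_{t=0}\cdot s(e)\in E(A[\mathbf x])$. ∎

## 5. Semilocal Prüfer domains

**Lemma 5.1.** *Let $G$ be defined over a henselian valuation ring $W$, and let $a\in W$ be a non-zero non-unit. Let $w$ be a word over $W_a$ with $[w]\in G(W)$. Then there is a monic $f\in W[\tau]$ with $a\mid f(0)\mid a^n$ for some $n$, and there are words $w_1,w_2,w_3$ over $W\{\tau\}_f$, such that*
$$w_1(0)=w,\qquad w_2(0)=w_3(0),\qquad [w_2][w_3]^{-1}[w_1]\in G(W\{\tau\}).$$

*Proof.* Let $v$ be the valuation, $\mathfrak m$ the maximal ideal, and $k$ the residue field.

*Step 1: a ring of deformations.* Put $\Gamma=v(W_a^\times)$. In the group algebra $W_a[\Gamma]$, with basis $e^\gamma$, put $\langle c\rangle=c\,e^{v(c)}$ for $c\in W_a^\times$. Let $C$ be the $W$-subalgebra generated by the $\langle c\rangle$ with $v(c)\ge0$. Let $\epsilon:C\to W$ be the augmentation, so that $\epsilon\langle c\rangle=c$.

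Every finite subset of $\Gamma_{\ge0}$ lies in a monoid generated by $\mathbb Z$-independent positive elements $v(\pi_1),\dots,v(\pi_l)$ of $\Gamma$ [GR, 6.1.30]. So $C$ is the filtered union of the polynomial rings $W[y_1,\dots,y_l]$, where $y_i=\langle\pi_i\rangle$. Put
$$\mathcal C_\pi=W[y_1,\dots,y_l]_{(\mathfrak m,y_1,\dots,y_l)},\qquad\mathcal K_\pi=\mathcal C_\pi[(y_1\cdots y_l)^{-1}].$$
The unions of these rings are $\mathcal C=C_{\epsilon^{-1}(\mathfrak m)}$ and $\mathcal K=\mathcal C[\langle a\rangle^{-1}]$. The map $\epsilon$ extends to a surjection $\mathcal K\to W_a$.

The $y_i$ are prime elements of the domain $\mathcal C_\pi$, so $\mathcal K^\times=\mathcal C^\times\langle W_a^\times\rangle$. Hence
$$z\in\mathcal K^\times,\ \epsilon(z)\in W^\times\ \Longrightarrow\ z\in\mathcal C^\times.\tag{4}$$

Define
$$\mathcal N=\{g\in G(\mathcal K):(g,1)\in E(\mathcal K\times_{W_a}\mathcal K)\}.$$
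Its elements have the form $[w_2][w_3]^{-1}$ with $\epsilon(w_2)=\epsilon(w_3)$. This group is normalized by $E(\mathcal K)$ and $L(\mathcal K)$, hence by $G(\mathcal C)$ in view of (F1). So $\mathcal H=\mathcal N\,G(\mathcal C)$ is a group.

Let $w_1$ be any lift of $w$ to $\mathcal K$. It suffices to prove $[w_1]\in\mathcal H$. Indeed, the resulting words and relation are defined over some $\mathcal C_\pi\subset\mathcal K_\pi$. We then substitute $y_i\mapsto\pi_i+\tau$ and take $f=(a+\tau)\prod_i(\pi_i+\tau)$.

*Step 2: relative roots.* Since $W$ is henselian, a maximal split torus of $G_k$ lifts to a split torus $T$ of $G$ [SGA3, XI, 4.2], which is then maximal split. We use the relative root theory of [SGA3, XXVI, §7].

Let $L_0$ be the centralizer of $T$, and let $L_0U_0^\pm$ be opposite minimal parabolic subgroups. For a simple relative root $\alpha$, let $L_\alpha$ be the corresponding Levi subgroup of semisimple relative rank one, and put $U_{\pm\alpha}=L_\alpha\cap U_0^\pm$. Let $n_\alpha\in L_\alpha(W)$ be any element normalizing $T$ and inducing the reflection in $\alpha$. We have $U_0^+=U_\alpha\ltimes U^\alpha$, where $U^\alpha$ is normalized by $L_\alpha$.

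By (F2), the functor $E$ is also generated by $U_0^\pm$. So $\mathcal N$ contains the kernel of $\epsilon$ on $U_0^+(\mathcal K)$. Put $\mathcal B=T(\mathcal K)U_0^+(\mathcal K)$.

*Step 3: every $u\in U_\alpha(W_a)$ has a lift $\tilde u\in U_\alpha(\mathcal K)$ with $\tilde un_\alpha\in G(\mathcal C)\mathcal B$.*

Choose a cocharacter $\nu$ of $T$ that is positive on $\alpha$, and homogeneous coordinates on $U_\alpha$ of $\nu$-weights $j_i>0$. Let $\xi_i$ be the coordinates of $u$. If $\xi_i\in W$, put $\tilde\xi_i=\xi_i$. Otherwise $\xi_i\in W_a^\times$, and we put $\tilde\xi_i=\langle\xi_i\rangle$. This defines $\tilde u$. If all $\xi_i$ lie in $W$, we are done.

If not, number the coordinates so that $v(\xi_0)/j_0<0$ is the least of the $v(\xi_i)/j_i$. Choose $\pi$ so that its monoid contains $-v(\xi_i)$ and $j_0v(\xi_i)-j_iv(\xi_0)$ for all $\xi_i\notin W$. Put
$$\mathcal C'=\mathcal C_\pi[y_1^{1/j_0},\dots,y_l^{1/j_0}].$$
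This ring is free over $\mathcal C_\pi$, and it is local with residue field $k$. Let $z\in\mathcal C'$ be the monomial with $z^{j_0}\tilde\xi_0\in W^\times$. All the $z^{j_i}\tilde\xi_i$ lie in $\mathcal C'$. So $u'=\nu(z)\tilde u\nu(z)^{-1}$ lies in $U_\alpha(\mathcal C')$, and its image in $U_\alpha(k)$ is non-trivial.

By the Bruhat decomposition of the rank one group $L_\alpha(k)$, the element $u'n_\alpha$ lies in the open cell $U_{-\alpha}L_0U_\alpha$ over $k$, hence over $\mathcal C'$. With $\nu'=n_\alpha^{-1}\nu n_\alpha$ we have
$$\tilde un_\alpha=\nu(z)^{-1}(u'n_\alpha)\nu'(z).$$
So $\tilde un_\alpha$ also lies in the open cell. Its $U_{-\alpha}$-component is defined over $\mathcal C'$, because $\nu^{-1}$ has positive weights on $U_{-\alpha}$. The image of its $L_0$-component in $L_0/T$ is also defined over $\mathcal C'$.

The components are defined over $\mathcal K_\pi$, since $\tilde un_\alpha$ is, and $\mathcal K_\pi\cap\mathcal C'=\mathcal C_\pi$. So the first component lies in $U_{-\alpha}(\mathcal C)$. The map $L_0(\mathcal C)\to(L_0/T)(\mathcal C)$ is onto, as $T$ is split and $\mathcal C$ is local. So the second component lies in $L_0(\mathcal C)T(\mathcal K)$. This proves Step 3.

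*Step 4: conclusion.* Steps 2 and 3 give
$$\mathcal Bn_\alpha\subset U_\alpha(\mathcal K)\,n_\alpha\mathcal B\subset\mathcal H\mathcal B.$$
Thus $\mathcal{HB}$ is stable under right multiplication by $U_0^+(\mathcal K)$ and by all $n_\alpha^{\pm1}$. A product of the $n_\alpha$ conjugates $U_0^+$ to $U_0^-$. So $E(\mathcal K)\subset\mathcal{HB}$.

Write $[w_1]=h\mu u$ with $h\in\mathcal H$, $\mu\in T(\mathcal K)$ and $u\in U_0^+(\mathcal K)$. Both $[w]$ and $\epsilon(h)$ lie in $G(W)$. Hence $\epsilon(\mu)\in T(W)$ and $\epsilon(u)\in U_0^+(W)$. By (4), $\mu\in T(\mathcal C)$. Also $u=(u\,\epsilon(u)^{-1})\,\epsilon(u)\in\mathcal H$. So $[w_1]\in\mathcal H$. ∎

**Theorem 5.2.** *If $G$ is defined over a semilocal Prüfer domain $V$ with fraction field $K$, then $G(V)\cap E(K)=E(V)$.*

*Proof.* For a finitely generated subfield $K_0\subset K$, the ring $V\cap K_0$ is a finite intersection of valuation rings of $K_0$ of finite rank. It is therefore a Prüfer domain with fraction field $K_0$ and finite spectrum. By a limit argument we may assume that $\operatorname{Spec}V$ is finite. We induct on its cardinality, the case of a field being trivial.

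Choose $a\in V$ lying in all maximal ideals and in no other prime. Let $g\in G(V)\cap E(K)$. By induction, $g=[w]$ for a word $w$ over $V_a$.

The henselizations $V_{\mathfrak m}^h$ are valuation rings [SP, 0ASK]. Apply Lemma 5.1 to each of them, and insert trivial letters so that the types of the words agree for all $\mathfrak m$. The ring $\prod_{\mathfrak m}V_{\mathfrak m}^h$ is a filtered colimit of neighbourhoods of $V$. So we obtain a neighbourhood $V\to V'$ and data $f,w_1,w_2,w_3$ as in Lemma 5.1 over $R=V'\{\tau\}$, with $f$ primitive.

Since $V/a$ is zero-dimensional, it is a product of henselian local rings. So $V/a=V'/a$, and $V\to V'$ is an analytic isomorphism along $a$. In particular $V\to R/(\tau,f)=V'/f(0)$ is onto.

Lemma 4.2 now gives a map $V\{t\}\to R$, compatible with evaluation at $0$, which is an analytic isomorphism along a primitive $f_0$ with $f_0R=fR$. By faithful flatness, $a\mid f_0(0)\mid a^n$ in $V$.

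Choose words $w_i'$ over $V\{t\}_{f_0}$ with $w_i'\equiv w_i\bmod f^NR$, and put
$$g'=[w_2'][w_3']^{-1}[w_1'].$$
For large $N$, Lemma 2.1 over $R$ shows that $g'$ maps into $G(R)$. So $g'\in G(V\{t\})$, and Proposition 4.4 gives $g'(0)\in E(V)$.

The words $v_i=w_i'(0)$ over $V_a$ satisfy $v_i\equiv w_i(0)\bmod a^NV'$. So their denominators are bounded independently of $N$, and
$$v_1\equiv w,\qquad v_3\equiv v_2\pmod{a^NV}.$$
For large $N$, Lemma 2.1 over $V$ gives
$$g'(0)=[v_2][v_3]^{-1}[v_1]\in[v_2][v_2]^{-1}[w]\,E(V)=gE(V).$$
Hence $g\in E(V)$. ∎

## 6. Proofs of Theorems A, B and C

Suppose first that $A$ is a semilocal domain which is a localization of a smooth algebra over a Prüfer domain $O$. For each maximal ideal $\mathfrak m$, put $\mathfrak p=\mathfrak m\cap O$. Let $\eta_{\mathfrak m}$ be the kernel of the map from $A$ to the regular local ring $A_{\mathfrak m}/\mathfrak pA_{\mathfrak m}$.

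The ring $A_{\eta_{\mathfrak m}}$ is essentially étale over a Gauss valuation ring $O[y_1,\dots,y_l]_{\mathfrak p[y]}$, so it is a valuation ring [SP, 0ASJ]. Hence the semilocalization $V$ of $A$ at the primes $\eta_{\mathfrak m}$ is a semilocal Prüfer domain. It is the filtered union of the rings $A_f$ with $f$ as in Theorem D.

**Proof of Theorem A.** A smooth $O$-algebra is normal with finitely many minimal primes, so it is a finite product of domains. Hence the ring $A$ of Theorem A is a filtered colimit of semilocal domains $A_i$ of the kind just considered. The pair $(G,P)$ descends to some $A_i$, and so does any element of $G(A)\cap E(A_b)$ with $b\ne0$. We may therefore assume $A=A_i$.

Let $g\in G(A)\cap E(K)$. By Theorem 5.2, $g\in E(V)$. So $g\in E(A_f)$ for some $f$ as in Theorem D, and that theorem gives $g\in E(A)$. ∎

**Proof of Theorem B.** The hypotheses pass to $A[x]$, so we may take $n=1$. We must show that every $g\in G(A[x])$ with $g(0)=1$ is elementary.

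By (F4a) we may assume that $A$ is local. Descending $G$, $P$, $g$ and a maximal split torus, we may assume that $A$ is a local ring of a smooth algebra over a Prüfer domain. By (F3), $g\in E(K[x])$. So $g\in G^{\rm der}(A[x])$, and we may assume that $G$ is semisimple.

Now $V$ is a valuation ring, and Proposition 3.4 gives $g\in E(V[x])$. Theorem D then gives $g\in E(A[x])$. ∎

**Proof of Theorem C.** We use three further results, for $G$ simply connected and isotropic.

* (i) Over a field $K$, two $K$-points of $G$ joined by a rational curve are congruent modulo $E(K)$ [Gi, Thm. 7.2].
* (ii) For a discrete valuation ring $W$, one has $G(\operatorname{Frac}W)=E(\operatorname{Frac}W)\,G(W)$ [GS2, Thm. 1.4].
* (iii) Generically trivial $G$-torsors are trivial over every semilocal domain $R_0$ that is essentially smooth over $O$ [CF, Thm. 1.2].

Let $R_0$ be as in (iii), and let $R_0\to R$ be an essentially étale analytic isomorphism along $F$. An element of $G(R_F)$ glues the trivial torsors over $R$ and $(R_0)_F$ to a torsor over $R_0$. So (iii) gives
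$$G(R_F)=G(R)\,G((R_0)_F).\tag{5}$$

By Theorem A, only surjectivity remains. Assume first that $A$ is essentially smooth over $O$ and is not a field. Then $V$ is a field or a semilocal Dedekind domain. In the second case, (ii) for the completions and Lemma 2.2 for $V\to\hat V$ give $G(K)=E(K)G(V)$. So it suffices to show that every $g\in G(A_f)$, with $f$ as in Theorem D, lies in $G(A)E(K)$.

Apply Lemma 4.5. Choose $0\ne b\in J$ and put $F=(\tau+b)p(f)$. Then $s(F)\neq 0$, and $g=s(\tilde g)$ for some $\tilde g\in G(R_F)$. By Lemma 4.2 and (5),
$$g\in G(A)\,g_0(0)\quad\text{for some }g_0\in G(A[t]_{hf_0}),$$
where $h,f_0$ satisfy the hypotheses of Lemma 4.3 and $f_0(0)\neq0$.

Apply Lemma 4.3. Let $R_0$ be the semilocal ring of $A[t]$ at the closed points of $V((t-1)H_1)$. By (5) for $\theta_1:R_0\to S$, we have $\rho(g_0)\in G(S)\theta_1(g_1)$ with $g_1\in G((R_0)_{H_1})$. Applying $s:S_\phi\to K$ gives $g\in G(A)g_1(0)$.

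The rational curve $g_1$ on $G_K$ is defined at $0$ and at $1$. Since $H_1(1)$ is a unit, $g_1(1)\in G(A)$. By (i), $g\in G(A)E(K)$.

In general, write $A=\varinjlim A_i$ as in the proof of Theorem A. An element of $G(K)$ comes from some $g\in G((A_i)_{\mathfrak q})$, where $\mathfrak q=\ker(A_i\to A)$. By the case just treated, $g=g'e$ with $g'\in G(A_i)$ and $e\in E(\operatorname{Frac}A_i)$. Theorem A for $(A_i)_{\mathfrak q}$ shows that $e\in E((A_i)_{\mathfrak q})$. So the image of $g$ lies in $G(A)E(K)$. ∎

**Corollary.** *Under the hypotheses of Theorem A, $K_1^G(A)$ equals the Karoubi–Villamayor group $G(A)/\{g(1):g\in G(A[x]),\ g(0)=1\}$. If $G$ is semisimple simply connected, it also equals the group $G(A)/\mathcal R$ of [GS1].*

*Proof.* Each of the two subgroups of $G(A)$ being factored out contains $E(A)$. Each maps into $E(K)$, by (F3) and by (i) respectively. Apply Theorem A. ∎
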